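# How often can an ergodic time series be forecast?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forecaster observes a stationary ergodic process with unknown law. At each time it either abstains or estimates the conditional law of the next observation, and its errors must tend to zero almost surely. We prove that on a finite alphabet the optimal number of forecasts up to time $n$ is of order $\log^* n$, and we characterize the fixed schedules on which forecasting is possible. In particular, the question of Morvai and Weiss whether one can forecast along stopping times of density one has a negative answer. For bounded real-valued processes, no scheme can even forecast infinitely often. Finally, there is no strongly consistent predictor for stationary ergodic Gaussian processes, which settles a problem open since 1998.

## 1. Introduction

Let $X_0,X_1,\dots$ be a stationary ergodic process with unknown law. Write $X_i^j=(X_i,\dots,X_j)$ and
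$$p_n=P(X_n\in\cdot\mid X_0^{n-1}).$$
A *scheme* is a sequence of Borel rules which, at each time $n\ge1$, look at $X_0^{n-1}$ and either abstain or issue a forecast $\hat p_n$. Let $\mathcal T=\{\lambda_1<\lambda_2<\cdots\}$ be the set of forecast times, and let $N(n)=|\mathcal T\cap[1,n]|$.

A scheme on a finite alphabet is *universal* if, for every stationary ergodic law, almost surely $\mathcal T$ is infinite and $\|\hat p_n-p_n\|_1\to0$ along $\mathcal T$. For real-valued processes the target is $\mu_n=E(X_n\mid X_0^{n-1})$ and the forecast is written $\hat\mu_n$.

### Previous results

Cover [2] posed two estimation problems. In the backward problem, the time to be predicted is fixed and the observed past grows. It was solved by Ornstein [16] and Algoet [1], and Morvai, Yakowitz and Györfi [15] gave a simple solution. They noted that their estimator yields on-line forecasts that are consistent in probability.

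The forward problem asks for almost sure consistency on line. The following was known.

- No universal scheme forecasts at every time (Bailey, Ryabko [17]; see [3] for a proof). Morvai and Weiss [10] showed further that a universal scheme cannot forecast at all large times on every Markov chain.
- Morvai [7] constructed a universal binary scheme. For processes of positive entropy, its forecast times grow like a tower of exponentials.
- More frequent forecasts are possible under extra assumptions, such as almost sure continuity of the conditional probability [8] or the finitarily Markovian property [11]. The known schemes for general real-valued processes assume almost sure continuity [9, 12].
- Errors can be made to vanish almost surely in Cesàro mean, and hence along an unknown set of density one. Morvai and Weiss [13] asked whether they can be made to vanish along *stopping times* of density one.
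- Györfi, Morvai and Yakowitz [3, Remark 2] recorded as open whether a strongly consistent predictor exists for Gaussian processes. Schäfer [18] found one for a subclass. Györfi and Sancetta [4] devoted a paper to the open problem.

Thus the best universal scheme had tower growth, while the known obstructions did not exclude density one. We close this gap.

### New results

Put $t_0=1$, $t_{k+1}=2^{t_k}$ and $W_k=[t_k,t_{k+1})\cap\mathbb N$. Define $\log^*n=k$ for $n\in W_k$. Other logarithms are natural unless a base is shown.

**Theorem 1 (the $\log^*$ law).** *Fix a finite alphabet with at least two letters.*

*(a) A fixed infinite set $T$ is the set of forecast times of a universal scheme if and only if $\sup_k|T\cap W_k|<\infty$.*

*(b) Let $f:\mathbb N\to(0,\infty)$. If $f(n)=O(\log^*n)$, some universal scheme satisfies $N(n)\ge f(n)$ for all large $n$. Otherwise, for every universal scheme there is a stationary ergodic process on which $\liminf N(n)/f(n)=0$ almost surely.*

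*(c) For every universal scheme there is a stationary ergodic process on which, almost surely,*
$$N(n)=o\big(\log^*n\,(\log\log^*n)^2\big),\qquad \log^*\lambda_i\ge i/\log^2 i\quad\text{for all large }i.$$

So density one is impossible, and tower growth is unavoidable. Moreover, the optimal order is attained by deterministic forecast times. Theorem 1 follows from the next two results.

**Theorem 2.** *On an alphabet of size $d$ there is an explicit estimator $\hat p_n$ with the following property. For every stationary process and every fixed $T$ with $\sup_k|T\cap W_k|\le K$,*
$$E\sum_{n\in T}\|\hat p_n-p_n\|_1^2\le C_dK,$$
*where $C_d$ depends only on $d$.*

For binary processes, identify $p_n$ and $\hat p_n$ with the probabilities they assign to $1$. Call a binary law *$\gamma$-fair* if $|p_n-\frac12|\le\gamma$ for every $n$ and every past.

**Theorem 3.** *Let $0<\gamma\le1/4$, and let $\alpha_k\ge0$ be summable. There is a probability measure $\Pi$ on stationary ergodic $\gamma$-fair laws such that, for every scheme and $\Pi$-almost every $Q$, we have $Q$-almost surely*
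$$\sum_{n\in\mathcal T}\alpha_{\log^*n}=\infty\quad\Longrightarrow\quad\limsup_{n\in\mathcal T}|\hat p_n-p_n|\ge\gamma/3 .$$

The prior $\Pi$ does not depend on the scheme. By Fubini's theorem, the result therefore covers randomized schemes too.

In the real-valued setting of [15], no amount of abstention suffices.

**Theorem 4.** *Consider the stationary, 1-dependent Markov chains on $[0,1)$ with transition densities between $1/2$ and $3/2$. Suppose a scheme almost surely forecasts infinitely often on each of them. Then on one of them*
$$\limsup_{n\in\mathcal T}|\hat\mu_n-\mu_n|\ge1/20\quad\text{almost surely}.$$

The last theorem solves the Gaussian problem.

**Theorem 5.** *Let $0<r_n=o(\sqrt{\log n})$. For every scheme there is a centered stationary ergodic Gaussian process such that*
$$\limsup_{n\in\mathcal T}\frac{|\hat\mu_n-\mu_n|}{r_n}=\infty$$
*almost surely on the event that $\mathcal T$ has a positive natural density. Its spectral density can be taken continuous and arbitrarily close to $1$ in the uniform norm.*

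The case $\mathcal T=\mathbb N$, $r_n=1$ answers the question in [3, 4]. The order $\sqrt{\log n}$ is sharp. Indeed, $\mu_n$ is centered Gaussian with variance at most $EX_0^2$, so the predictor $\hat\mu_n=0$ has error $O(\sqrt{\log n})$ almost surely.

### Methods and credit

The estimator in Theorem 2 averages the predictions of a universal code, an idea found in [14, 5]. Inequality (2) below is a version of [5, Proposition 1]. What is new there is that these bounds can be summed over a tower, uniformly in the process.

The idea of hiding information in contexts not yet observed goes back to Ryabko [17]. Theorem 3 requires doing so at every large time, within one stationary law. We achieve this by weighting the prior with the partition function from the Markov chain tree theorem, which makes the probabilities of words exact martingales.

We use Lévy's conditional Borel–Cantelli lemma: if $(\mathcal F_n)$ is a filtration and $A_n\in\mathcal F_{n+1}$, then infinitely many $A_n$ occur almost surely on $\{\sum_nP(A_n\mid\mathcal F_n)=\infty\}$.

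## 2. Proof of Theorem 2

Let $q_\ell$ be the add-one predictor of order $\ell$. For $t<\ell$, set $q_\ell(b\mid x_0^{t-1})=1/d$. For $t\ge\ell$, put $w=x_{t-\ell}^{t-1}$ and
$$q_\ell(b\mid x_0^{t-1})=\frac{c(wb)+1}{\sum_{b'}c(wb')+d},$$
where $c$ counts occurrences in $x_0^{t-1}$. Our estimator is
$$\hat p_n=\frac1n\sum_{t=0}^{n-1}q_{\ell(n)}(\cdot\mid X_{n-t}^{n-1}),\qquad \ell(n)=\lfloor\tfrac12\log_dn\rfloor .$$
Let $h_n=H(X_n\mid X_0^{n-1})$. By stationarity, $\log d\ge h_0\ge h_1\ge\cdots\ge0$.

Fix $n$ and write $\ell=\ell(n)$. Suppose that in $x_0^{n-1}$ a context $w$ of length $\ell$ is followed $m_b$ times by the letter $b$, and put $m=\sum_bm_b$. The product of the probabilities that $q_\ell$ assigns to these $m$ letters is
$$\binom{m+d-1}{d-1}^{-1}\frac{\prod_bm_b!}{m!}\ \ge\ (n+1)^{-(d-1)}\prod_b\pi(b)^{m_b}$$
for every probability vector $\pi$. Take for $\pi$ the true conditional law of the letter following $w$.

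There are $d^\ell\le\sqrt n$ contexts, and the first $\ell$ letters contribute a logarithmic loss of $\ell\log d\le\log(n+1)$. Hence
$$\frac1n\sum_{t=0}^{n-1}E\big[-\log q_\ell(X_t\mid X_0^{t-1})\big]\le h_\ell+\beta_n,\qquad\beta_n=\frac{d\log(n+1)}{\sqrt n}.\tag{1}$$

By Jensen's inequality and stationarity, the left side of (1) is at least $E[-\log\hat p_n(X_n)]$. This equals $h_n+E\,D(p_n\|\hat p_n)$, where $D$ is relative entropy. Pinsker's inequality gives
$$\tfrac12E\|\hat p_n-p_n\|_1^2\le h_{\ell(n)}-h_n+\beta_n.\tag{2}$$

Now sum over $T$:
$$\sum_{n\in T}(h_{\ell(n)}-h_n)=\sum_{u\ge1}(h_{u-1}-h_u)\,\big|\{n\in T:\ell(n)<u\le n\}\big|.$$
The integers $n$ counted here lie in $[u,d^{2u})$. We have $\log^*2^u=\log^*u+1$, and $d^{2u}\le2^{2^u}$ for large $u$. So the number of windows $W_k$ that meet this interval is bounded by a constant $C_d'$. The sum is therefore at most $C_d'K\log d$.

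Finally, $\sum_{n\in T}\beta_n\le K\sum_k\sup_{n\ge t_k}\beta_n$, and the last series converges. ∎

## 3. Proof of Theorem 3

Increasing the weights strengthens the assertion, so assume that every $\alpha_k$ is positive. Put
$$\delta=2\gamma/3,\qquad L_j=5t_j,\qquad\varepsilon_j=c(\alpha_j+\alpha_{j+1}),$$
where $c>0$ is chosen so that $\sum_{j\ge0}\varepsilon_j\le1/2$.

We use the **Markov chain tree theorem** (see [6, Theorem 1.1]). Let $M$ be an irreducible stochastic matrix on a finite set $V$, and put
$$Z_M(v)=\sum_\tau\prod_{w\ne v}M(w,\tau(w)),\qquad Z_M=\sum_{v\in V}Z_M(v).$$
Here $\tau$ ranges over the maps $V\setminus\{v\}\to V$ whose iterates lead every state to $v$. The theorem says that the stationary distribution of $M$ is $Z_M(v)/Z_M$. Note that each product contains at most one entry from each row of $M$.

### Step 1. A random sequence of Markov chains

We construct random functions $g_j:\{0,1\}^{L_j}\to[\frac12-\gamma,\frac12+\gamma]$. Let $P_j$ be the stationary Markov law of order $L_j$ under which a context $w$ is followed by $1$ with probability $g_j(w)$. Start from $g_{-1}\equiv1/2$, so that $P_{-1}$ is fair coin tossing.

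Suppose $g_{j-1}$ has been chosen. Regard it as a function on $V=\{0,1\}^{L_j}$ by applying it to suffixes. Set $s(w)=1$ if $g_{j-1}(w)\le1/2$, and $s(w)=-1$ otherwise. For a family of *marks* $\xi\in\{0,1\}^V$, define
$$g^\xi(w)=g_{j-1}(w)+\delta s(w)\big(\xi(w)-\varepsilon_j\big).\tag{3}$$
By the choice of $s$,
$$|g^\xi(w)-\tfrac12|\le\max\{|g_{j-1}(w)-\tfrac12|,\delta\}+\delta\varepsilon_j .$$
By induction, $|g^\xi-\frac12|\le\delta(1+\sum_{i\le j}\varepsilon_i)\le\gamma$.

Let $M_\xi$ be the transition matrix on $V$ that deletes the first letter of $w$ and appends a new letter, equal to $1$ with probability $g^\xi(w)$. Define $\bar M$ in the same way from $g_{j-1}$. Both matrices are irreducible, and their nonzero entries lie in $[1/4,3/4]$. Write $Z_\xi$ and $\bar Z$ for their tree sums.

Let $\nu$ be the law of independent Bernoulli$(\varepsilon_j)$ marks. Under $\nu$, the rows of $M_\xi$ are independent, and their means are the rows of $\bar M$. Therefore
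$$\sum_\xi\nu(\xi)Z_\xi(v)=\bar Z(v)\qquad(v\in V).\tag{4}$$
Given the earlier marks, draw $\xi^j$ with probabilities
$$\nu(\xi)\,Z_\xi/\bar Z,$$
which sum to one by (4). Put $g_j=g^{\xi^j}$ and $\mathcal H_j=\sigma(\xi^0,\dots,\xi^j)$, with $\mathcal H_{-1}$ trivial. We write $\mathbb P$ and $\mathbb E$ for probability and expectation in the whole construction.

The stationary distribution of $\bar M$ is the law of $L_j$ consecutive letters under $P_{j-1}$. The tree theorem and (4) give
$$\mathbb E[P_j(v)\mid\mathcal H_{j-1}]=\sum_\xi\nu(\xi)\frac{Z_\xi}{\bar Z}\frac{Z_\xi(v)}{Z_\xi}=P_{j-1}(v)\qquad(v\in V).\tag{5}$$
By summation, the same identity holds for all shorter words.

### Step 2. The prior

By (5), for every word $x$ of length at most $L_{j+1}$, the sequence $(P_i(x))_{i\ge j}$ is a bounded martingale. So almost surely $P_i$ converges on all words to a law $P_\infty$. This law is stationary and $\gamma$-fair, because both properties pass to limits.

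Given all the marks, draw $X$ with law $P_\infty$. Then
$$\mathbb P(X_0^n=x\mid\mathcal H_j)=P_j(x)\qquad(n<L_{j+1}).\tag{6}$$

Let $Q$ be the law given by the limiting frequencies of words in $X$. By the ergodic decomposition theorem, $Q$ is almost surely stationary and ergodic, and the conditional law of $X$ given $Q$ and all the marks is $Q$.

The law $Q$ is also $\gamma$-fair. Indeed, for each word $x$, the strong law for bounded martingale differences gives
$$\frac1n\sum_{i=|x|}^n\mathbf 1\{X_{i-|x|}^{i-1}=x\}\big(X_i-P_\infty(X_i=1\mid X_0^{i-1})\big)\to0,$$
and hence $|Q(x1)-Q(x)/2|\le\gamma Q(x)$.

Let $\Pi$ be the distribution of $Q$. Fix a scheme, and put $p_n=Q(X_n=1\mid X_0^{n-1})$. It suffices to prove the implication in Theorem 3 $\mathbb P$-almost surely.

### Step 3. Contexts are eventually new

A time $n\ge L_0$ has *level* $j$ if $L_j\le n<L_{j+1}$. For such $n$, put
$$w_n=X_{n-L_j}^{n-1},\qquad b_n=g_j(w_n).$$
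Call $n$ *fresh* if $w_n\ne w_m$ for all $m$ with $L_j\le m<n$.

Under $\mathbb P$, each letter has conditional probability at most $3/4$ given the earlier letters. The equality $w_n=w_m$ requires each of $L_j$ successive letters to equal a specified earlier letter. So it has probability at most $(3/4)^{L_j}$, even if the two blocks overlap.

The probability that level $j$ contains a time that is not fresh is thus at most
$$L_{j+1}^2(3/4)^{L_j}=25\,(243/256)^{t_j}.$$
This is summable. Almost surely, all large times are fresh.

### Step 4. The scheme misses $b_n$ infinitely often

For $n$ of level $j$, define
$$\mathcal F_n=\sigma\big(\mathcal H_{j-1},\ X_0^{n-1},\ (\xi^j(w_m))_{L_j\le m<n}\big).$$
These $\sigma$-fields increase with $n$, also when the level changes, and $b_n$ is $\mathcal F_{n+1}$-measurable.

By (6) and the tree theorem,
$$\mathbb P(\xi^j=\xi,\ X_0^{n-1}=x\mid\mathcal H_{j-1})=\frac{\nu(\xi)\,Z_\xi(w_{L_j})}{\bar Z}\prod_{m=L_j}^{n-1}M_\xi(w_m,w_{m+1}),\tag{7}$$
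where the contexts are read from $x$.

Suppose $n$ is fresh. Changing the single mark $\xi(w_n)$ leaves the product in (7) unchanged. It affects only one row of $M_\xi$, so it changes $Z_\xi(w_{L_j})$ by a factor between $1/3$ and $3$.

Condition on $\mathcal H_{j-1}$, on $X_0^{n-1}$, and on all the other marks of level $j$. Each value of $\xi^j(w_n)$ then has at least one third of its probability under $\nu$, and so has probability at least $\varepsilon_j/3$. Averaging gives the same bound conditionally on $\mathcal F_n$.

By (3), the two possible values of $b_n$ are $\mathcal F_n$-measurable and differ by $\delta$. The decision to forecast and the forecast itself are also $\mathcal F_n$-measurable. Hence the event
$$A_n=\{n\in\mathcal T,\ |\hat p_n-b_n|\ge\delta/2\}$$
satisfies
$$\mathbb P(A_n\mid\mathcal F_n)\ge\frac{\varepsilon_j}3\,\mathbf 1\{n\in\mathcal T,\ n\text{ is fresh}\}.$$

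If $j\ge2$, then $t_j\le n<5t_{j+1}\le t_{j+2}$, so $\varepsilon_j\ge c\,\alpha_{\log^*n}$. Step 3 and Lévy's lemma show that almost surely
$$\sum_{n\in\mathcal T}\alpha_{\log^*n}=\infty\quad\Longrightarrow\quad A_n\text{ occurs infinitely often}.\tag{8}$$

### Step 5. From $b_n$ to the true conditional probability

For $n$ of level $j$, put $\mathcal G_n=\sigma(\mathcal H_j,X_0^{n-1})$. This is a filtration. By Step 2, $p_n$ is the conditional probability of $X_n=1$ given $Q$, all the marks and $X_0^{n-1}$. The tower property and (6) give
$$\mathbb E[p_n\mid\mathcal G_n]=\mathbb P(X_n=1\mid\mathcal G_n)=b_n .$$

Let $e_n=|\hat p_n-p_n|$ for $n\in\mathcal T$, and $e_n=0$ otherwise. By Jensen's inequality,
$$\mathbb E[e_n\mid\mathcal G_n]\ge\delta/2\quad\text{on }A_n.\tag{9}$$

Since $Q$ is a function of $X$, every $e_i$ is measurable with respect to $\sigma(\bigcup_n\mathcal G_n)$. For each $r$, martingale convergence gives
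$$\limsup_n\mathbb E[e_n\mid\mathcal G_n]\le\lim_n\mathbb E\Big[\sup_{i\ge r}e_i\,\Big|\,\mathcal G_n\Big]=\sup_{i\ge r}e_i .$$
Let $r\to\infty$ and apply (8) and (9). Almost surely on the event that the series diverges, $\limsup e_n\ge\delta/2=\gamma/3$. ∎

## 4. Proof of Theorem 1

A universal scheme must succeed on processes that use only two letters. So Theorem 3 has the following consequence: for every universal scheme and every summable sequence $\alpha_k\ge0$, there is a stationary ergodic process on which
$$\sum_{n\in\mathcal T}\alpha_{\log^*n}<\infty\quad\text{almost surely}.\tag{10}$$

**(a)** If the window counts are bounded, Theorem 2 shows that the squared errors are almost surely summable. If they are unbounded, choose distinct $k_i$ with $|T\cap W_{k_i}|\ge i^2$. Put $\alpha_{k_i}=i^{-2}$ and let all other weights be zero. This contradicts (10).

**(b)** Let $T$ consist of the first $\min(K,|W_k|)$ points of each window. By (a), some universal scheme forecasts on $T$, and it has $N(n)\ge K\log^*n-O(1)$. As $K$ is arbitrary, the first assertion follows.

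If $f$ is not $O(\log^*n)$, choose $n_i\uparrow\infty$ with $f(n_i)\ge i^2k_i$, where $k_i=1+\log^*n_i$. The weights
$$\alpha_k=\sum_i\frac{\mathbf 1\{k<k_i\}}{i^2k_i}\qquad(k\ge0)$$
have sum $\sum_i i^{-2}<\infty$. By (10),
$$\sum_i\frac{N(n_i)}{f(n_i)}\le\sum_i\frac{N(n_i)}{i^2k_i}\le\sum_{n\in\mathcal T}\alpha_{\log^*n}<\infty .$$
Hence $N(n_i)/f(n_i)\to0$ almost surely.

**(c)** Take $\alpha_k=1/((k+2)\log^2(k+2))$. By (10), the nonincreasing sequence $\alpha_{\log^*\lambda_i}$ is summable, so $i\,\alpha_{\log^*\lambda_i}\to0$.

Taking $i=N(n)$ gives $N(n)\alpha_{\log^*n}\to0$, which is the first assertion. If $\log^*\lambda_i<i/\log^2i$, then $i\,\alpha_{\log^*\lambda_i}\ge1-o(1)$. So this happens only finitely often. ∎

## 5. Proof of Theorem 4

This section and the next use the following form of Baire's theorem.

**(B)** Let $\Psi_1,\Psi_2,\dots\ge0$ be upper semicontinuous functions on a nonempty open subset of a complete metric space. If $\{\Psi_q<\eta\}$ is dense for every $q$ and every $\eta>0$, then all the $\Psi_q$ vanish on a common dense $G_\delta$ set.

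Let $\mathcal U$ be the set of measurable functions $g:[0,1)\to[1/4,3/4]$, which is complete in the $L^1$ metric. Let $Y_n,U_n$ ($n\in\mathbb Z$) be independent and uniform on $[0,1)$. Define
$$B_n=\mathbf 1\{U_n<g(Y_{n-1})\},\qquad X_n=(Y_n+B_n)/2,$$
and let $P_g$ be the law of $X$.

The process is stationary and 1-dependent. Since $X_{n-1}$ determines $Y_{n-1}$, it is Markov. Its transition density takes the values $2g(Y_{n-1})$ and $2(1-g(Y_{n-1}))$, and
$$\mu_n=\tfrac14+\tfrac12g(Y_{n-1}).$$

Put $\hat g_n=2\hat\mu_n-1/2$ and
$$\Psi_q(g)=P_g\big(|\hat g_n-g(Y_{n-1})|\le1/10\text{ for all }n\in\mathcal T,\ n\ge q\big).$$
If all the $\Psi_q$ vanish at $g$, then $P_g$ has the required property. We check the hypotheses of (B).

**Semicontinuity.** Restrict the event to times $n\le H$. Its probability is the integral of its indicator against the bounded density
$$\prod_{n=0}^Hg(y_{n-1})^{b_n}(1-g(y_{n-1}))^{1-b_n}$$
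of $(Y_{-1}^{H},B_0^H)$. Every $L^1$-convergent sequence has an almost everywhere convergent subsequence, and the inequalities defining the event are non-strict. By the reverse Fatou lemma, this probability is upper semicontinuous in $g$. So is its infimum over $H$, which is $\Psi_q$.

**Density.** Fix $q$, $\eta>0$ and $0<\varepsilon<1/4$. Every element of $\mathcal U$ is within $\varepsilon$ of some $g$ with values in $[1/4+\varepsilon,3/4-\varepsilon]$. Let $s(y)=1$ if $g(y)\le1/2$, and $s(y)=-1$ otherwise. For $\zeta\in\{0,1\}$, set
$$G(y,\zeta)=g(y)+\tfrac14s(y)(\zeta-\varepsilon)\in[1/4,3/4].$$

First consider an auxiliary process. Take independent Bernoulli$(\varepsilon)$ variables $\zeta_n$, and use $G(Y_{n-1},\zeta_n)$ in place of $g(Y_{n-1})$ in the definition of $B_n$. Since $EG(y,\zeta_n)=g(y)$, the observed process still has law $P_g$. Hence $\mathcal T$ is almost surely infinite.

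Given all variables with index less than $n$, a forecast $\hat g_n$ differs from $G(Y_{n-1},\zeta_n)$ by at least $1/8$ with probability at least $\varepsilon$. By Lévy's lemma, this happens infinitely often. Choose $H$ so that it happens at some forecast time in $[q,H]$ with probability greater than $1-\eta/2$.

Now split $[0,1)$ into $M$ equal cells and give them independent Bernoulli$(\varepsilon)$ marks. Put $g^\xi(y)=G(y,\xi(y))$, where $\xi(y)$ is the mark of the cell containing $y$.

Except with probability at most $(H+1)^2/M$, the points $Y_{-1},\dots,Y_{H-1}$ lie in distinct cells. Their marks are then independent and can be coupled to equal $\zeta_0,\dots,\zeta_H$. Therefore
$$E\,\Psi_q(g^\xi)\le\eta/2+(H+1)^2/M.$$
Also, by the law of large numbers, $\|g^\xi-g\|_1\le\varepsilon$ with probability tending to one as $M\to\infty$. So for large $M$, some $g^\xi$ satisfies both this inequality and $\Psi_q(g^\xi)<\eta$. ∎

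## 6. Proof of Theorem 5

Fix $0<\gamma\le1/2$. Let $\mathcal A$ be the set of functions $a(z)=\sum_{k\ge1}a_kz^k$ that have real coefficients, are analytic in the unit disc and continuous on its closure, and satisfy $\|a\|_\infty<\gamma$. This is an open ball in a Banach space, and polynomials are dense in it.

Let $P_a$ be the centered stationary Gaussian law whose spectral density, relative to $d\omega/2\pi$, is
$$f_a(\omega)=|1-a(e^{i\omega})|^{-2}\in[4/9,4].$$
Its covariances tend to zero, so it is mixing and hence ergodic. Its covariance matrices have eigenvalues in $[4/9,4]$. For small $\gamma$, the density $f_a$ is uniformly close to $1$.

Write $\mu_n^a=E_a(X_n\mid X_0^{n-1})$. If $a$ is a polynomial, then $1-a$ has no zeros in the closed disc, so $P_a$ is a causal autoregression. Thus
$$\mu_n^a=\sum_ka_kX_{n-k}\qquad(n\ge\deg a).\tag{11}$$

Let $\Psi_q(a)$ be the $P_a$-probability that, for every $m\ge q$,
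$$|\mathcal T\cap[2m,4m)|\ge\sqrt m\quad\text{and}\quad|\hat\mu_n-\mu_n^a|\le r_n\ \text{ for all }n\in\mathcal T\cap[2m,4m).$$
It suffices to show that all the $\Psi_q$ vanish on a dense $G_\delta$ set. Indeed, we may apply this with $Kr_n$ in place of $r_n$ for every integer $K\ge1$ and intersect the resulting sets. A set of positive natural density satisfies the first condition for all large $m$, so the theorem follows.

The finite-dimensional densities of $P_a$ and the coefficients of the linear function $\mu^a_n$ are continuous in $a$. By Scheffé's lemma and the reverse Fatou lemma, the finite-horizon versions of $\Psi_q$ are upper semicontinuous. Hence so is $\Psi_q$. By (B), it remains to prove the following.

> Let $a^0\in\mathcal A$ be a polynomial, and let $0<\varepsilon<\gamma-\|a^0\|_\infty$. Then $\Psi_q$ takes arbitrarily small values within distance $\varepsilon$ of $a^0$.

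We put a prior on perturbations of $a^0$. From any parameter at which the forecasts are accurate, we then produce many other parameters of nearly the same posterior density. Below, $m\to\infty$, and $C$ denotes absolute constants.

### Step 1. The perturbations

For $0\le j<m$, define
$$\phi_j(z)=\frac1m\sum_{|k|<m}\Big(1-\frac{|k|}m\Big)\cos\frac{2\pi jk}m\ z^{m+k}.$$
In terms of the Fejér kernel $F(\omega)=\sum_{|k|<m}(1-|k|/m)e^{ik\omega}\ge0$,
$$\phi_j(e^{i\omega})=e^{im\omega}\,\frac{F(\omega-2\pi j/m)+F(\omega+2\pi j/m)}{2m}.$$
We have $\sum_jF(\omega\pm2\pi j/m)=m$. Also $\|F\|_2^2\ge m/2$, since the $2m-1$ coefficients of $F$ sum to $m$. Therefore
$$\sum_j|\phi_j(e^{i\omega})|=1,\qquad\|\phi_j\|_2^2\ge\frac1{8m}.\tag{12}$$

For $\theta\in(-1,1)^m$, put $a^\theta=a^0+\varepsilon\sum_j\theta_j\phi_j$. By (12), this is an element of $\mathcal A$ within $\varepsilon$ of $a^0$.

For $x=(x_0,\dots,x_{4m-1})$ and $2m\le n<4m$, define $y_n=y_n(x)\in\mathbb R^m$ by
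$$y_{n,j}=\sum_k\phi_{j,k}\,x_{n-k},$$
where $\phi_{j,k}$ is the coefficient of $z^k$ in $\phi_j$. For large $m$, (11) gives
$$\mu_n^{a^\theta}(x)=\mu_n^{a^0}(x)+\varepsilon\langle\theta,y_n\rangle.\tag{13}$$

For $v\in\mathbb R^m$, the numbers $\langle v,y_n\rangle$ are entries of the convolution of $x$ with the coefficients of $\sum_jv_j\phi_j$. By Parseval's identity and (12),
$$\sum_{n=2m}^{4m-1}\langle v,y_n\rangle^2\le\|v\|_\infty^2\|x\|_2^2.\tag{14}$$

### Step 2. The prior and its typical points

Draw the $\theta_j$ independently with density proportional to $(1-t^2)^4$ on $(-1,1)$. Then draw $x$ as the first $4m$ coordinates under $P_{a^\theta}$. Let $\rho(\theta,x)$ be the joint density.

Put $C_0=1+E(1-|\theta_0|)^{-2}<\infty$. Call $(\theta,x)$ *regular* if

1. $\min_j(1-|\theta_j|)\ge m^{-1/4}$ and $\sum_j(1-|\theta_j|)^{-2}\le C_0m$;
2. $\|x\|_2^2\le17m$;
3. $\|y_n\|_1\ge\sqrt m/6$ for all $n\in[2m,4m)$.

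The probability of regularity tends to one. For condition 1, use $P(1-|\theta_0|<t)\le Ct^5$, a union bound, and the law of large numbers. For condition 2, given $\theta$, the variable $\|x\|_2^2$ has mean at most $16m$ and variance at most $128m$.

For condition 3, fix $\theta$. By (12), each $y_{n,j}$ is centered Gaussian with variance at least $\frac49\cdot\frac1{8m}$. Thus
$$E\|y_n\|_1\ge\frac{\sqrt m}{3\sqrt\pi},\qquad\text{and}\qquad 3\sqrt\pi<6.$$
By (14), $\|y_n\|_1=\max_{\|v\|_\infty\le1}\langle v,y_n\rangle$ is a 1-Lipschitz function of $x$. The covariance matrix of $x$ has norm at most $4$. Gaussian concentration therefore gives
$$P(\|y_n\|_1<E\|y_n\|_1-t)\le e^{-t^2/8}.$$
Take $t=(\frac1{3\sqrt\pi}-\frac16)\sqrt m$ and a union bound over $n$.

### Step 3. Small shifts of the parameter

We claim that if $(\theta,x)$ is regular and $\|h\|_\infty\le u\le m^{-1/4}/2$, then
$$\rho(\theta+h,x)+\rho(\theta-h,x)\ge2e^{-Cmu^2}\rho(\theta,x).\tag{15}$$
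By the arithmetic–geometric mean inequality, it suffices to show that the second derivative of $\tau\mapsto\log\rho(\theta+\tau h,x)$ has absolute value at most $Cmu^2$ on $[-1,1]$.

Along this segment, $1-|\theta_j+\tau h_j|\ge(1-|\theta_j|)/2$. The second derivative of $4\log(1-t^2)$ has absolute value at most $8(1-|t|)^{-2}$. So the prior contributes at most $32C_0mu^2$.

The log likelihood is, up to a constant,
$$-\tfrac12\log\det\Sigma-\tfrac12x^\top\Sigma^{-1}x,$$
where $\Sigma=\Sigma(\tau)$ is the Toeplitz covariance matrix. The function $a^{\theta+\tau h}$ is affine in $\tau$ and bounded by $1/2$. By (12), its $\tau$-derivative is bounded by $u$. Hence the first two $\tau$-derivatives of the spectral density are bounded by $Cu$ and $Cu^2$.

The operator norm of a Toeplitz matrix is at most the supremum norm of its symbol. Thus $\|\Sigma'\|\le Cu$ and $\|\Sigma''\|\le Cu^2$, while $\|\Sigma^{-1}\|\le9/4$. The identities
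$$(\log\det\Sigma)''=\operatorname{tr}\big(\Sigma^{-1}\Sigma''-(\Sigma^{-1}\Sigma')^2\big),\qquad(\Sigma^{-1})''=2(\Sigma^{-1}\Sigma')^2\Sigma^{-1}-\Sigma^{-1}\Sigma''\Sigma^{-1}$$
show that the likelihood contributes at most $C(4m+\|x\|_2^2)u^2$. Condition 2 now gives (15).

### Step 4. Accurate forecasts have small probability

Put
$$R=1+\max_{2m\le n<4m}r_n,\qquad u=\frac{24R}{\varepsilon\sqrt m}.$$
Then $mu^2=o(\log m)$, so $u\le m^{-1/4}/2$ for large $m$.

Let $I(x)=\mathcal T\cap[2m,4m)$, which is determined by $x$. For $n\in I(x)$, write
$$e_n(\theta,x)=|\hat\mu_n(x)-\mu_n^{a^\theta}(x)|.$$
Let $G$ be the set of regular pairs $(\theta,x)$ such that $|I(x)|\ge\sqrt m$ and $e_n(\theta,x)\le R$ for all $n\in I(x)$. By Step 2,
$$E\,\Psi_q(a^\theta)\le\int_G\rho+o(1).\tag{16}$$

Let $h_n(x)=u\operatorname{sign}(y_n(x))$, with signs taken coordinatewise. Define
$$G_n^\pm=\{(\theta\pm h_n(x),x):(\theta,x)\in G,\ n\in I(x)\}.$$
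We show that these sets have bounded overlap. Let $(\theta',x)\in G_n^\pm$, and put
$$J(\theta',x)=\{i\in I(x):e_i(\theta',x)>2R\}.$$

By (13) and condition 3, the shift from $\theta$ to $\theta'$ changes the conditional mean at time $n$ by $\varepsilon u\|y_n\|_1\ge4R$. Hence $n\in J(\theta',x)$.

By (14) and condition 2, the sum of the squared changes over all times in $[2m,4m)$ is at most
$$17m\varepsilon^2u^2=\kappa R^2,\qquad\kappa=17\cdot24^2.$$
Each element of $J(\theta',x)$ requires a change larger than $R$. Hence $|J(\theta',x)|\le\kappa$.

The set $J(\theta',x)$ depends only on the point $(\theta',x)$. It follows that no point lies in more than $2\kappa$ of the sets $G_n^\pm$.

The maps $(\theta,x)\mapsto(\theta\pm h_n(x),x)$ are bijections that preserve Lebesgue measure. Using (15), we obtain
$$2\kappa\ \ge\ \sum_{n,\pm}\int_{G_n^\pm}\rho\ \ge\ 2e^{-Cmu^2}\int_G|I(x)|\,\rho\ \ge\ 2\sqrt m\,e^{-Cmu^2}\int_G\rho .$$
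Thus $\int_G\rho\le\kappa\,m^{-1/2+o(1)}\to0$. By (16), $E\,\Psi_q(a^\theta)\to0$. Every $a^\theta$ is within $\varepsilon$ of $a^0$, so $\Psi_q$ takes arbitrarily small values there. ∎
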